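\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Embeddings into group von Neumann algebras]{Fourier series and the embedding problem for group von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does every separable II$_1$ factor embed into a group von Neumann algebra? We do not decide this question in full. We answer it negatively for embeddings with unconditional Fourier series: there are five unitaries in a separable II$_1$ factor which cannot all have unconditional Fourier series in any twisted group von Neumann algebra. The proof also gives a Hilbert space operator whose matrix is not absolutely bounded in any orthonormal basis. For arbitrary embeddings, we show that a positive answer is equivalent to a bound, independent of the algebra, on the number of group elements needed to approximate its generators.
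\end{abstract}

\maketitle

\section{Introduction}

For a discrete group $G$, let $LG$ be its von Neumann algebra with the canonical trace. This paper is about the following question.

\begin{question}\label{q:main}
Does every separable II$_1$ factor embed into $LG$ for some group $G$?
\end{question}

The corresponding question for isomorphisms is well understood. Connes \cite{connes} constructed a II$_1$ factor without anti-automorphisms, which therefore is not a group factor. Ioana \cite{ioana} found factors which are not twisted group factors. Recently Fern\'andez Quero, Ioana and Tan \cite{fit} found separable factors which are not crossed products by any infinite group. These arguments use the anti-automorphism or the comultiplication of $LG$. A subalgebra of $LG$ need not be preserved by either map, so they do not apply to Question \ref{q:main}. Since there are factors which do not embed into $R^\omega$ \cite{mip}, a positive answer would produce a non-hyperlinear group.

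We do not settle Question \ref{q:main}. We settle it under a regularity condition on the embedding, with no restriction on the group, and we reduce the general case to a quantitative statement.

Let $L_cG$ be a twisted group von Neumann algebra. We call $x\in L_cG$ \textbf{unconditional} if the absolute value $|\widehat x|$ of its Fourier transform is a bounded convolver on $\ell^2G$. This holds for all $x\in\ell^1G$, and for all elements of a sufficiently high Sobolev space when $G$ has the rapid decay property. Norms of this kind are the basis of Lafforgue's unconditional completions \cite{laf}.

\begin{thm}\label{thm:uncond}
There are a separable II$_1$ factor $M\subset R^\omega$ and unitaries $s_1,\dots,s_5\in M$ with the following property. For every group $G$, every $2$-cocycle $c\colon G\times G\to\mathbb T$ and every nonzero $*$-homomorphism $\theta\colon M\to L_cG$, at least one $\theta(s_j)$ is not unconditional.
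\end{thm}

Here $\theta$ need not be unital. This rules out the cheap obstruction coming from the trivial character of $\ell^1G$.

The proof does not use the group law. An operator is \textbf{absolutely bounded} in an orthonormal basis if the absolute values of its matrix entries again define a bounded operator \cite{hs}. Sunder \cite{sunder} showed that the operators with this property in \emph{every} basis are the Hilbert--Schmidt perturbations of scalars. We obtain an example at the opposite extreme.

\begin{cor}\label{cor:operator}
There is a bounded operator on a separable Hilbert space which is not absolutely bounded in any orthonormal basis.
\end{cor}

The closest earlier result we know is Ozawa's theorem that $\prod_nM_n(\mathbb C)$ does not embed into the uniform Roe algebra of a uniformly locally finite metric space \cite{ozawa}. That theorem concerns a nonseparable algebra and norm limits of band operators, while ours concerns finitely many operators and absolutely bounded matrices.

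We now turn to arbitrary embeddings. For a contraction $x\in LG$ and $\varepsilon>0$, define the \textbf{width}
\[
w_\varepsilon(x)=\min\{|\operatorname{supp}y| : y\in\mathbb CG,\ \|y\|\le1,\ \|x-y\|_2\le\varepsilon\}.
\]
It is finite by Kaplansky's density theorem. It is a relative of the height $\max_g|\widehat x(g)|$ used by Ioana, Popa and Vaes \cite{ipv}. Question \ref{q:main} puts no bound on widths. Nevertheless, a positive answer forces a universal one.

\begin{thm}\label{thm:uniform}
The following are equivalent.
\begin{itemize}
\item[(1)] Every separable II$_1$ factor embeds into a group von Neumann algebra.
\item[(2)] For all $d\ge1$ and $\varepsilon>0$ there is $K<\infty$ such that every tracial von Neumann algebra generated by unitaries $b_1,\dots,b_d$ has an embedding $\theta$ into a group von Neumann algebra with $w_\varepsilon(\theta(b_j))\le K$ for all $j$.
\end{itemize}
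They remain equivalent when both are restricted to algebras which embed into $R^\omega$.
\end{thm}

In particular, a counterexample to Question \ref{q:main} would follow from a lower bound for finite matrices alone; see Subsection \ref{sub:questions}.

\medskip
\paragraph{\textbf{On the method}}
In an ultrapower, one unitary can conjugate a whole sequence of independent matrix algebras onto any other such sequence. So finitely many generators can impose infinitely many unrelated conditions. For Theorem \ref{thm:uncond}, we impose one condition at each dyadic scale. Each condition forces a fixed amount of cancellation per letter in long products, and these amounts add up to infinity. For Theorem \ref{thm:uniform}, we conjugate a sequence of hypothetical bad tuples into a property (T) factor, where widths can be bounded before the embedding is known.

Section \ref{sec:prelim} collects standard facts. Section \ref{sec:uncond} proves Theorem \ref{thm:uncond} and Corollary \ref{cor:operator}, and Section \ref{sec:uniform} proves Theorem \ref{thm:uniform}. Section \ref{sec:remarks} describes the gap between the two theorems and asks two questions.

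\medskip
\paragraph{\textbf{Notations}}
\begin{itemize}
\item $R$ is the hyperfinite II$_1$ factor and $\omega$ is a free ultrafilter on $\mathbb N$.
\item $\tau$ is the normalized trace and $\|x\|_2=\tau(x^*x)^{1/2}$. Separability refers to this norm.
\item An \emph{embedding} is a unital trace preserving $*$-homomorphism.
\item A \emph{symmetry} is a self-adjoint unitary.
\item $u_g$ are the canonical unitaries of $LG$ or $L_cG$, and $\widehat x(g)=\tau(xu_g^*)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Conjugacy in ultrapowers}

The following fact is well known; see \cite{popa,jung}.

\begin{lem}\label{lem:conj}
Let $N$ be a II$_1$ factor, and let $B$ be a tracial von Neumann algebra generated by an increasing sequence of finite dimensional unital subalgebras. Then any two embeddings $B\to N^\omega$ are unitarily conjugate.
\end{lem}

Indeed, comparison of projections gives a conjugating unitary for each finite dimensional subalgebra, and a diagonal argument combines them. We also use that every separable subalgebra of a II$_1$ factor lies in a separable II$_1$ subfactor.

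\subsection{Nonnegative matrices}

Let $I$ be a set. For $a\in\mathbb B(\ell^2I)$ put $a_{ij}=\langle a\delta_j,\delta_i\rangle$, and let $[a]$ be the matrix with entries $|a_{ij}|$. Matrices with entries in $[0,\infty]$ are ordered entrywise and multiplied with the convention $0\cdot\infty=0$. This product is associative and monotone. We have
\[
[a+b]\le[a]+[b],\qquad [ab]\le[a][b],
\]
and $[a^*]$ is the transpose of $[a]$. Hence the absolutely bounded operators on $\ell^2I$ form a $*$-algebra.

For $x\in L_cG$ acting on $\ell^2G$, we have $[x]_{gh}=|\widehat x(gh^{-1})|$. So $x$ is unconditional if and only if it is absolutely bounded in the basis $(\delta_g)_{g\in G}$.

\subsection{Concentration of measure}

We use the concentration inequality for the unitary group in the following form \cite{meckes}. There is an absolute constant $c_0>0$ such that, if $W\in\mathcal U(n)$ is Haar distributed and $\varphi\colon\mathcal U(n)\to\mathbb C$ is $2$-Lipschitz for the unnormalized Hilbert--Schmidt metric, then
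\begin{equation}\label{eq:conc}
\mathbb P\bigl(|\varphi(W)-\mathbb E\varphi(W)|>t\bigr)\le4e^{-c_0nt^2}\qquad(t>0).
\end{equation}

\section{Unconditional Fourier series}\label{sec:uncond}

\subsection{Entangling symmetries}

For $U\in M_D(\mathbb C)\otimes M_D(\mathbb C)$, put
\[
\iota(U)=\sup|\langle U(\xi\otimes\eta),\xi'\otimes\eta'\rangle|,
\]
where the supremum is over unit vectors $\xi,\eta,\xi',\eta'\in\mathbb C^D$. The first lemma is a standard net argument from the study of generic entanglement; compare \cite{hlw}.

\begin{lem}\label{lem:random}
There is an absolute constant $C_0\ge1$ such that, for every even $D$, some symmetry $U\in M_D(\mathbb C)\otimes M_D(\mathbb C)$ satisfies $\tau(U)=0$ and $\iota(U)\le C_0D^{-1/2}$.
\end{lem}

\begin{proof}
Fix a symmetry $V$ of trace zero, and let $U=WVW^*$ with $W$ Haar distributed in $\mathcal U(D^2)$. For unit vectors $\zeta,\zeta'$, the function $W\mapsto\langle WVW^*\zeta,\zeta'\rangle$ is $2$-Lipschitz and has mean zero.

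Choose a $\frac18$-net in the unit sphere of $\mathbb C^D$ with at most $17^{2D}$ points. Let $\iota'(U)$ be defined like $\iota(U)$, with all four vectors in the net. Changing one vector at a time gives $\iota(U)\le\iota'(U)+\frac12\iota(U)$, so $\iota(U)\le2\iota'(U)$. By \eqref{eq:conc},
\[
\mathbb P\bigl(\iota(U)>C_0D^{-1/2}\bigr)\le4\cdot17^{8D}e^{-c_0C_0^2D/4}.
\]
For large $C_0$ this is less than $1$ for all $D$.
\end{proof}

Let $A=M_D(\mathbb C)$. For a linear functional $f$ on $A$ or on $A\otimes A$, let $\|f\|$ be its norm with respect to $\|\cdot\|_2$. For $f$ on $A\otimes A$, we also use the projective norm
\[
\|f\|_\wedge=\inf\Bigl\{\sum_r\|f_r\|\,\|f_r'\| : f=\sum_rf_r\otimes f_r'\Bigr\}.
\]

\begin{lem}\label{lem:uncertainty}
Let $U\in A\otimes A$ be a symmetry and let $f$ be a linear functional on $A\otimes A$. Put $f^U(z)=f(Uz)$. Then
\[
\|f\|^2\le\iota(U)\,\|f\|_\wedge\,\|f^U\|_\wedge .
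\]
\end{lem}

\begin{proof}
Let $p,q\in A$. Expanding $p$ and $q$ in their singular value decompositions gives
\begin{equation}\label{eq:svd}
|\tau((p\otimes q)U)|\le\iota(U)\,\tau(|p|)\,\tau(|q|).
\end{equation}
Write $f(z)=\tau(zw)$ with $w\in A\otimes A$. Then $\|f\|=\|w\|_2$ and $f^U(z)=\tau(zwU)$. Take any decompositions $w=\sum_ra_r\otimes b_r$ and $wU=\sum_tc_t\otimes d_t$. Since $U^2=1$,
\[
\|w\|_2^2=\tau\bigl(w^*(wU)U\bigr)=\sum_{r,t}\tau\bigl((a_r^*c_t\otimes b_r^*d_t)U\bigr).
\]
By \eqref{eq:svd} and H\"older's inequality, this is at most
\[
\iota(U)\sum_r\|a_r\|_2\|b_r\|_2\sum_t\|c_t\|_2\|d_t\|_2 .
\]
Now take the infimum over both decompositions.
\end{proof}

\subsection{Five unitaries}\label{sub:five}

For $k\ge0$, put $D_k=2^{2^k}$ and $A_k=M_{D_k}(\mathbb C)$. Fix isomorphisms $A_{k+1}\cong A_k\otimes A_k$. We realize $R$ as $\overline{\bigotimes}_{k\ge0}A_k$, so that the $A_k$ are mutually commuting subfactors of $R$.

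For $x\in A_k$, let $\alpha_1(x)$ and $\alpha_2(x)$ be the elements $x\otimes1$ and $1\otimes x$ of $A_{k+1}$. Distinct tensor factors of $R$ are sent into distinct tensor factors, so $\alpha_1$ and $\alpha_2$ extend to embeddings $R\to R$.

Let $X,Z\in A_0=M_2(\mathbb C)$ be anticommuting symmetries, and put $U_0=Z$. By Lemma \ref{lem:random}, choose symmetries $U_{k+1}\in A_{k+1}$ of trace zero with
\begin{equation}\label{eq:iota}
\iota(U_{k+1})\le C_0D_k^{-1/2}\qquad(k\ge0).
\end{equation}
The $U_k$ are independent commuting symmetries of trace zero. Hence $U_k\mapsto U_{k+1}$ defines an embedding into $R$ of the abelian von Neumann algebra that they generate.

By Lemma \ref{lem:conj}, there are unitaries $v_1,v_2,v_3\in R^\omega$ such that, for all $k\ge0$ and $x\in A_k$,
\begin{equation}\label{eq:rel}
v_1xv_1^*=\alpha_1(x),\qquad v_2xv_2^*=\alpha_2(x),\qquad v_3U_kv_3^*=U_{k+1}.
\end{equation}
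Put $(s_1,\dots,s_5)=(X,Z,v_1,v_2,v_3)$, and let $\mathcal A$ be the $*$-algebra generated by these unitaries, with no closure taken. By \eqref{eq:rel} and induction, $\mathcal A$ contains every $A_k$.

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Let $\pi\colon\mathcal A\to\mathbb B(\ell^2I)$ be a $*$-homomorphism, not necessarily unital. Put
\[
S=\mathrm{Id}+\sum_{j=1}^5\bigl([\pi(s_j)]+[\pi(s_j^*)]\bigr).
\]
Then for every $i\in I$ and every $m=2^k$,
\begin{equation}\label{eq:growth}
(S^{11m})_{ii}\ \ge\ \pi(1)_{ii}\,\bigl(C_0^{-1/2}m^{1/8}\bigr)^m .
\end{equation}
In particular, if $\pi\ne0$, then some $\pi(s_j)$ is not absolutely bounded.
\end{proposition}

\begin{proof}
Define nonnegative matrices $F_k$ by
\[
(F_k)_{ij}=\sup\{|\pi(x)_{ij}| : x\in A_k,\ \|x\|_2\le1\}.
\]
Since $S\ge\mathrm{Id}$, we have $SB\ge B$ for every nonnegative matrix $B$.

The elements $1=X^2$, $X$, $Z$, $XZ$ form an orthonormal basis of $A_0$. Therefore
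\begin{equation}\label{eq:base}
F_0\le[\pi(X)]^2+[\pi(X)]+[\pi(Z)]+[\pi(X)][\pi(Z)]\le S^2 .
\end{equation}

\medskip
\textbf{Claim.} For all $k\ge0$,
\[
F_{k+1}\le C_0^{1/2}D_k^{-1/4}\,S^{2k+3}(SF_kS)^2 .
\]

\begin{proof}[Proof of the Claim]
Put $B=(SF_kS)^2$ and $U=U_{k+1}$. Let $f_{ij}$ be the functional $z\mapsto\pi(z)_{ij}$ on $A_{k+1}\cong A_k\otimes A_k$, so that $\|f_{ij}\|=(F_{k+1})_{ij}$.

For $r=1,2$, let $g^r_{ij}$ be the functional $x\mapsto\pi(v_rxv_r^*)_{ij}$ on $A_k$. If $\|x\|_2\le1$, then $[\pi(v_rxv_r^*)]\le SF_kS$. So $\|g^r_{ij}\|\le(SF_kS)_{ij}$. By \eqref{eq:rel}, for $x,y\in A_k$ we have
\[
f_{ij}(x\otimes y)=\pi(v_1xv_1^*\,v_2yv_2^*)_{ij}=\sum_{l\in I}g^1_{il}(x)\,g^2_{lj}(y).
\]
It follows that
\begin{equation}\label{eq:first}
\|f_{ij}\|_\wedge\le B_{ij}.
\end{equation}
Indeed, there is nothing to prove if $B_{ij}=\infty$. Otherwise $\sum_lg^1_{il}\otimes g^2_{lj}$ converges absolutely in the projective norm, and its sum is $f_{ij}$.

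Next, $U=v_3^{k+1}Zv_3^{-(k+1)}$ is a word of length $2k+3$ in the generators and their adjoints. So $[\pi(U)]\le S^{2k+3}$. Since $f_{ij}^U(z)=\sum_l\pi(U)_{il}f_{lj}(z)$, the same reasoning and \eqref{eq:first} give
\begin{equation}\label{eq:second}
\|f^U_{ij}\|_\wedge\le(S^{2k+3}B)_{ij}.
\end{equation}
As $B\le S^{2k+3}B$, Lemma \ref{lem:uncertainty} together with \eqref{eq:first} and \eqref{eq:second} yields
\[
\|f_{ij}\|\le\iota(U)^{1/2}(S^{2k+3}B)_{ij}.
\]
The Claim now follows from \eqref{eq:iota}.
\end{proof}

By \eqref{eq:base}, the Claim and induction, $F_k\le\gamma_kS^{n_k}$, where
\[
n_0=2,\quad n_{k+1}=2n_k+2k+7,\qquad \gamma_0=1,\quad \gamma_{k+1}=C_0^{1/2}D_k^{-1/4}\gamma_k^2 .
\]
The first recursion gives $n_k=11\cdot2^k-2k-9\le11\cdot2^k$. Since $\log_2D_k=2^k$, the second gives
\[
\frac{\log_2\gamma_{k+1}}{2^{k+1}}=\frac{\log_2\gamma_k}{2^k}+\frac{\log_2C_0}{2^{k+2}}-\frac18 .
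\]
Summing, we get $2^{-k}\log_2\gamma_k\le\frac12\log_2C_0-\frac k8$. For $m=2^k$ this says $\gamma_k\le(C_0^{1/2}m^{-1/8})^m$. Finally, $1\in A_k$ and $\|1\|_2=1$, so
\[
\pi(1)_{ii}\le(F_k)_{ii}\le\bigl(C_0^{1/2}m^{-1/8}\bigr)^m(S^{11m})_{ii}.
\]
This is \eqref{eq:growth}.

If $\pi\ne0$, then $\pi(1)$ is a nonzero projection, so $\pi(1)_{ii}>0$ for some $i$. If every $\pi(s_j)$ were absolutely bounded, then $S$ would be bounded and $(S^{11m})_{ii}\le\|S\|^{11m}$. This contradicts \eqref{eq:growth} for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Let $M\subset R^\omega$ be a separable II$_1$ subfactor containing $\mathcal A$. If $\theta\colon M\to L_cG$ is nonzero, then $\theta(1)\ne0$. Apply Proposition \ref{prop:main} to $\theta|_{\mathcal A}$ acting on $\ell^2G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:operator}]
We use the usual matrix trick for reducing the number of generators. Let $M$ be as above, and let $\mathcal A\otimes M_7(\mathbb C)$ act on $L^2(M)\otimes\mathbb C^7$. With $e_{pq}$ the matrix units, put
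\[
h=\sum_{p=1}^7p\,(1\otimes e_{pp}),\qquad a=\sum_{p=1}^61\otimes e_{p,p+1}+\sum_{j=1}^5s_j\otimes e_{1,j+2},
\]
and let $T=h+\sqrt{-1}\,(a+a^*)$. Let $\mathcal B$ be the $*$-algebra generated by $T$. It contains $h$ and $a+a^*$. It contains each $1\otimes e_{pp}$, since these are polynomials in $h$. Cutting $a+a^*$ by these projections shows that $\mathcal B$ contains each $1\otimes e_{p,p+1}$ and each $s_j\otimes e_{1,j+2}$. Hence $\mathcal B$ contains all $1\otimes e_{pq}$, and then all $s_j\otimes1$.

If $T$ were absolutely bounded in some orthonormal basis, the same would hold for every element of $\mathcal B$. This contradicts Proposition \ref{prop:main} for $\pi(x)=x\otimes1$.
\end{proof}

\section{Uniform bounds from property (T)}\label{sec:uniform}

In this section we prove Theorem \ref{thm:uniform}. For contractions $x,x'\in LG$, the definition of the width gives
\begin{equation}\label{eq:width}
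w_\varepsilon(x^*)=w_\varepsilon(x),\qquad w_{\varepsilon+\varepsilon'}(xx')\le w_\varepsilon(x)\,w_{\varepsilon'}(x').
\end{equation}

Let $\Gamma=SL_3(\mathbb Z)$ and $Q=L\Gamma$, and fix a finite generating set $\Sigma\subset\Gamma$. By Kazhdan's property (T) \cite{bhv}, there is $\kappa>0$ such that every vector $\xi$ in a unitary representation of $\Gamma$ lies within $\kappa^{-1}\max_{s\in\Sigma}\|s\xi-\xi\|$ of an invariant vector.

In \eqref{eq:width} the errors grow with the length of a product. The next lemma avoids this loss inside $Q$: one precision on the generators controls the whole unit ball. The use of property (T) in the basic construction follows Connes--Jones \cite{cj} and Popa \cite{popa_corr}.

\begin{lem}\label{lem:T}
Let $0<\eta<1$ and $\delta=\kappa\eta/9$. For every $k\ge1$ and every contraction $x\in Q$, the number
\[
N(k,x)=\sup_\theta w_\eta(\theta(x))
\]
is finite. Here $\theta$ runs over all embeddings of $Q$ into group von Neumann algebras such that $w_\delta(\theta(u_s))\le k$ for all $s\in\Sigma$.
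\end{lem}

\begin{proof}
Suppose that $\theta_n\colon Q\to LG_n$ are such embeddings and $w_\eta(\theta_n(x))\to\infty$. Let $\mathcal M=\prod_\omega LG_n$ be the tracial ultraproduct, and let $\theta\colon Q\to\mathcal M$ be the induced embedding. The unitaries $(u_{g_n})_n$ with $g_n\in G_n$ form a group. Let $\mathcal L_0$ be its linear span, let $\mathcal L$ be the weak closure of $\mathcal L_0$, and let $E\colon\mathcal M\to\mathcal L$ be the trace preserving conditional expectation.

A sequence of contractions $y_n\in\mathbb CG_n$ with $|\operatorname{supp}y_n|\le k$ defines an element of $\mathcal L_0$, because its $k$ coefficients are bounded and so converge along $\omega$. Therefore
\[
\|\theta(u_s)-E(\theta(u_s))\|_2\le\delta\qquad(s\in\Sigma).
\]

Let $\langle\mathcal M,e\rangle$ be the basic construction for $\mathcal L\subset\mathcal M$, with its canonical trace $\operatorname{Tr}$. The group $\Gamma$ acts on $L^2(\langle\mathcal M,e\rangle,\operatorname{Tr})$ by conjugation through $\theta$. For a unitary $u\in\mathcal M$,
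\[
\|ueu^*-e\|_{2,\operatorname{Tr}}^2=2-2\|E(u)\|_2^2=2\|u-E(u)\|_2^2 .
\]
So there is a $\Gamma$-invariant vector $\xi$ with $\|e-\xi\|_{2,\operatorname{Tr}}\le\sqrt2\,\delta/\kappa$. By normality, $\xi$ commutes with all of $\theta(Q)$. For $z=\theta(x)$ we obtain
\[
\|z-E(z)\|_2=\|(1-e)(ze-ez)\|_{2,\operatorname{Tr}}\le2\|e-\xi\|_{2,\operatorname{Tr}}<\eta/3 .
\]

By Kaplansky's theorem there is a contraction $y\in\mathcal L_0$ with $\|E(z)-y\|_2<\eta/3$. Represent $y$ by elements $y_n\in\mathbb CG_n$ with $|\operatorname{supp}y_n|\le r$ and $\|y_n\|\le r$, for some fixed $r\ge1$.

The $y_n$ need not be contractions, so we correct them. Choose a real polynomial $p$ with $t\,p(t)^2\le1$ on $[0,r^2]$ and $|1-p(t)|\le\eta/3$ on $[0,1]$. Any sufficiently good uniform approximation of $(1-\eta/6)\min(1,t^{-1/2})$ on $[0,r^2]$ will do. Then the elements $y_n'=y_n\,p(y_n^*y_n)$ are contractions in $\mathbb CG_n$ whose supports have bounded size. Moreover, $y'=(y'_n)_n$ satisfies $\|y-y'\|\le\eta/3$.

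Thus $\|z-y'\|_2<\eta$. So $w_\eta(\theta_n(x))$ is bounded on a set of indices belonging to $\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
$(2)\Rightarrow(1)$. Let $M$ be a separable II$_1$ factor. Then $M\bar\otimes R$ has property Gamma, so it is singly generated \cite{gp}. Hence it is generated by two unitaries, and (2) applies. If $M$ embeds into $R^\omega$, so does $M\bar\otimes R$.

$(1)\Rightarrow(2)$. Suppose that (2) fails for some $d$ and $\varepsilon$. We may assume $\varepsilon<1$. Put $\eta=\varepsilon/6$, and take $\delta$ and $N(k,x)$ from Lemma \ref{lem:T}. Note that $N(k,x)$ is nondecreasing in $k$.

Choose independent Haar unitaries $a_1,a_2,\dots$ in a diffuse abelian subalgebra of $Q$, and put
\[
K_n=n\,N(n,a_n)^2 .
\]
For each $n$ there is a tracial von Neumann algebra $P_n$, generated by unitaries $b_{n,1},\dots,b_{n,d}$, such that
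\begin{equation}\label{eq:bad}
\max_jw_\varepsilon(\theta(b_{n,j}))>K_n
\end{equation}
for every embedding $\theta$ of $P_n$ into a group von Neumann algebra. Form
\[
P=Q\,\bar\otimes\,\overline{\bigotimes_{n\ge1}}\,(P_n\bar\otimes L\mathbb Z).
\]
Let $z_n$ be the generator of the $n$-th copy of $L\mathbb Z$. Put $c_{n,0}=z_n$ and $c_{n,j}=b_{n,j}z_n$ for $1\le j\le d$. For each fixed $j$, the $c_{n,j}$ are independent commuting Haar unitaries.

Embed $P$ into the ultrapower of a II$_1$ factor, for example that of $P*LF_2$. In the restricted version of the theorem, every $P_n$ embeds into $R^\omega$. So does $Q$, because $\Gamma$ is residually finite, and in that case we embed $P$ into $R^\omega$. By Lemma \ref{lem:conj}, the ultrapower contains unitaries $t_0,\dots,t_d$ with
\[
t_ja_nt_j^*=c_{n,j}\qquad\text{for all }n\text{ and }j.
\]
Let $M$ be a separable II$_1$ subfactor containing $P$ and all $t_j$.

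By (1), there is an embedding $\theta\colon M\to LG$. Put
\[
k=\max\bigl(1,\max_{s\in\Sigma}w_\delta(\theta(u_s))\bigr),\qquad m=\max_{0\le j\le d}w_\eta(\theta(t_j)).
\]
Since $b_{n,j}=t_ja_nt_j^*\,t_0a_n^*t_0^*$, Lemma \ref{lem:T} and \eqref{eq:width} give
\[
w_\varepsilon(\theta(b_{n,j}))\le m^4N(k,a_n)^2 .
\]
For $n\ge\max(k,m^4)$ the right side is at most $K_n$. This contradicts \eqref{eq:bad} for $\theta|_{P_n}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The gap between the two theorems}

Theorem \ref{thm:uncond} excludes embeddings whose widths grow slowly as $\varepsilon\to0$.

\begin{cor}
Let $M$ and $s_1,\dots,s_5$ be as in Theorem \ref{thm:uncond}, and let $0\le\alpha<2$. There is no embedding $\theta\colon M\to LG$ such that $w_\varepsilon(\theta(s_j))=O(\varepsilon^{-\alpha})$ as $\varepsilon\to0$ for all $j$.
\end{cor}

\begin{proof}
Suppose that $w_\varepsilon(x)=O(\varepsilon^{-\alpha})$, and let $y_n$ realize $w_{2^{-n}}(x)$. By the Cauchy--Schwarz inequality, $\|y_{n+1}-y_n\|_{\ell^1}=O(2^{(\alpha/2-1)n})$. This is summable, so $\widehat x\in\ell^1G$ and $x$ is unconditional. Now apply Theorem \ref{thm:uncond}.
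\end{proof}

The constant $K$ in Theorem \ref{thm:uniform}, on the other hand, may depend on $\varepsilon$ in an arbitrary way. So the two theorems together do not answer Question \ref{q:main}. The obstacle is that Proposition \ref{prop:main} takes absolute values of Fourier coefficients, and an error which is small in $\|\cdot\|_2$ gives no control on the operator norm after this operation.

\subsection{Two questions}\label{sub:questions}

\begin{question}
Fix $\varepsilon>0$. Is there $K<\infty$ such that, for every $n$ and all unitaries $a,b\in M_n(\mathbb C)$, some embedding $\theta$ of $M_n(\mathbb C)$ into a group von Neumann algebra satisfies $w_\varepsilon(\theta(a))\le K$ and $w_\varepsilon(\theta(b))\le K$?
\end{question}

By Theorem \ref{thm:uniform}, a negative answer for a single $\varepsilon$ would give a separable II$_1$ subfactor of $R^\omega$ which embeds into no group von Neumann algebra.

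\begin{question}
Can the von Neumann algebra generated by the five unitaries of Subsection \ref{sub:five} embed into a group von Neumann algebra at all?
\end{question}

\end{document}
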